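\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\Fqk}{{\bf F}_{q^k}}
\newcommand{\Fbar}{\overline{\bf F}_q}
\newcommand{\cO}{{\cal O}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{A Short Proof Of The Fu--Wan Mirror Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf 0. Introduction}

\bigskip
Many mirror partners of Calabi-Yau varieties are built by dividing by a finite group that preserves the volume form. Over a finite field, Wan's congruence conjecture [W] predicts that the two members of a strong mirror pair have the same number of points modulo the order of the field. The main theorem of Fu and Wan [FW] is a congruence of this kind between a variety and its quotient. We give a short proof of it, in the following form.

\bigskip
\noindent{\bf Theorem 0.1.} Let $q=p^a$, let $X$ be a smooth projective scheme over the Witt ring $W=W(\Fq)$, and let $X_0$ be its special fiber. Let a finite group $G$ act on $X$ on the right by $W$-automorphisms. Assume that each $H^i(X,\cO_X)$ is a free $W$-module with trivial $G$-action. Then
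$$\#X_0(\Fqk)\equiv \#(X_0/G)(\Fqk)\pmod{q^k}\qquad\hbox{for all }k\geq 1.$$

\medskip
This contains Theorem 0.1 of [FW], where all the modules $H^r(X,\Omega^s_{X/W})$ are assumed to be free. The order of $G$ may be divisible by $p$. The Calabi-Yau case follows as in [FW].

\bigskip
\noindent{\bf Corollary 0.2.} Let $X$ be smooth and projective over $W$, with geometrically connected fibers of dimension $n$. Assume that $\Omega^n_{X/W}\cong\cO_X$ and that $H^i(X,\cO_X)=0$ for $0<i<n$. Then the congruence of Theorem 0.1 holds for every finite group $G$ of $W$-automorphisms fixing a nonzero $n$-form on $X$.

\bigskip
\noindent{\bf Proof.} We have $H^0(X,\cO_X)=W$. The top cohomology $H^n(X,\cO_X)$ commutes with base change and has dimension one on both fibers, so it is free of rank one. Serre duality on the generic fiber shows that $G$ acts trivially on it. Thus Theorem 0.1 applies.

\bigskip
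The proof in [FW] compares the traces of $gF^k$ and $F^k$ on crystalline cohomology for each $g\in G$, where $F$ is the $q$-th power Frobenius, and then averages over $G$. The division by $\#G$ weakens the congruence, and the loss is recovered from the rationality of zeta functions and a $p$-adic convergence argument. That proof also invokes Mazur's estimates, Deligne's integrality theorem and the Katz-Messing theorem. (One of its steps needs a correction; see Remark 1.4.)

A second approach is due to Berthelot, Bloch and Esnault. By [BBE], Corollary 1.6, a morphism of proper $\Fq$-schemes that induces isomorphisms on all $H^i(\cO)$ gives a congruence between their numbers of points. When $p$ does not divide $\#G$, this applies to $X_0\to X_0/G$ and needs no lifting. It rests on their description of the slope $<1$ part of rigid cohomology, which uses the de Rham-Witt complex, alterations and cohomological descent.

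We need none of these results, and no theory of slopes. We use only the comparison of crystalline with de Rham cohomology and the Lefschetz fixed point formula, both of which are also used in [FW]. The idea is to work on the kernel $N$ of $\sum_{g\in G}g^*$ in crystalline cohomology modulo torsion. The difference of the two point counts is the alternating trace of $F^k$ on $N$. The identity $d(f^p)=0$ shows that the $p$-th power Frobenius maps $N$ into $pN$, and iterating gives $F^kN\subset q^kN$.

The same lemmas give Theorem 0.4 of [FW], without the Mazur-Ogus theorem on Newton polygons.

\bigskip
\noindent{\bf Theorem 0.3.} Let $X_0$ be smooth, projective and geometrically connected over $\Fq$, with $H^i(X_0,\cO_{X_0})=0$ for $i>0$. For every finite group $G$ of $\Fq$-automorphisms of $X_0$ and every $k\geq1$,
$$\#X_0(\Fqk)\equiv \#(X_0/G)(\Fqk)\equiv 1\pmod{q^k}.$$

\medskip
\noindent{\bf Acknowledgements.} The plan of combining Frobenius divisibility on the Hodge filtration with an average of fixed point formulas is that of Fu and Wan. Lemma 1.1 is the first, elementary case of the estimates of Mazur [M]. The orbit count in Lemma 1.2 is classical and is also Lemma 1.3 of [FW]; for its interpretation through projectors on cohomology, see Katz [Ka]. What we add is the use of the lattice $N$ in Lemma 1.3.

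\bigskip
\bigskip
\centerline{\bf 1. Proof of the Theorems}

\bigskip
We begin with notation. Let $X_0$ be smooth and projective over $\Fq$, with a right action of a finite group $G$ by $\Fq$-automorphisms. Write $K=W[1/p]$, and let $H^i=H^i(X_0/W)$ be crystalline cohomology, a finitely generated $W$-module. The absolute $p$-th power Frobenius of $X_0$ induces an additive map $\phi:H^i\to H^i$. This map commutes with $G$, because absolute Frobenius commutes with every morphism. We write $F$ both for the $q$-th power Frobenius of $X_0$ and for the $W$-linear map $\phi^a$ that it induces on $H^i$.

We use the following foundational facts. For (A) and (B), see [B], V 2.3 and VII 1.1, or [BO], \S7. For (C), see [B], VII 3.1; it is the formula that holds in any Weil cohomology theory ([Kl], 1.3.6).

\begin{itemize}
\item[(A)] Reduction modulo $p$ gives an exact sequence
$$H^i\stackrel{p}{\longrightarrow}H^i\stackrel{r}{\longrightarrow}H^i(X_0,\Omega^\bullet_{X_0/\Fq}),$$
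and $r$ commutes with pullback by absolute Frobenius.

\item[(B)] If $X$ is a smooth projective lifting of $X_0$ over $W$, there is an isomorphism $H^i\cong H^i(X,\Omega^\bullet_{X/W})$, compatible with the $W$-automorphisms of $X$, under which $r$ becomes restriction to $X_0$.

\item[(C)] If $f$ is an $\Fq$-endomorphism of $X_0$ whose graph is transversal to the diagonal, then the number of fixed points of $f$ in $X_0(\Fbar)$ is $\sum_i(-1)^i\Tr(f^*,H^i\otimes_WK)$.
\end{itemize}

Let $\rho:H^i\to H^i(X_0,\cO_{X_0})$ be $r$ followed by the map induced by the projection $\Omega^\bullet_{X_0/\Fq}\to\cO_{X_0}$. Finally, put
$$\nu=\sum_{g\in G}g^*,\qquad L^i=H^i/{\rm torsion},\qquad N^i=\ker(\nu:L^i\to L^i).$$
The $W$-modules $L^i$ and $N^i$ are free of finite rank and stable under $\phi$.

\bigskip
\noindent{\bf Lemma 1.1.} If $x\in H^i$ and $\rho(x)=0$, then $\phi(x)\in pH^i$.

\bigskip
\noindent{\bf Proof.} Since $d(f^p)=0$, pullback by absolute Frobenius kills all forms of positive degree. On the de Rham complex it is therefore the composite of the morphisms of complexes
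$$\Omega^\bullet_{X_0/\Fq}\longrightarrow\cO_{X_0}\xrightarrow{\ f\mapsto f^p\ }\Omega^\bullet_{X_0/\Fq}.$$
Hence $\rho(x)=0$ implies $r(\phi(x))=0$, and (A) gives $\phi(x)\in pH^i$.

\bigskip
\noindent{\bf Lemma 1.2.} For all $k\geq 1$,
$$\#X_0(\Fqk)-\#(X_0/G)(\Fqk)=\sum_i(-1)^i\Tr(F^k,N^i).$$

\medskip
\noindent{\bf Proof.} The $\Fbar$-points of $X_0/G$ are the $G$-orbits in $X_0(\Fbar)$ ([SGA 1], V 1.1), so its $\Fqk$-points are the orbits stable under $F^k$. Count the pairs $(x,g)\in X_0(\Fbar)\times G$ with $F^k(x)g=x$. A point $x$ occurs exactly when its orbit is stable, and then the corresponding elements $g$ form a coset of its stabilizer. Each stable orbit thus contributes $\#G$ pairs.

The maps $g\circ F^k$ have zero differential, so (C) applies to them. With $e=\nu/\#G$, we obtain
$$\#(X_0/G)(\Fqk)=\frac1{\#G}\sum_{g\in G}\#{\rm Fix}(g\circ F^k)=\sum_i(-1)^i\Tr(F^ke,H^i\otimes_WK).$$
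Subtracting this from (C) for $F^k$ shows that the left side of the lemma is $\sum_i(-1)^i\Tr(F^k(1-e),H^i\otimes_WK)$. Now $1-e$ is a projector commuting with $F$, and its image is $\ker e=N^i\otimes_WK$. The lemma follows.

\bigskip
\noindent{\bf Lemma 1.3.} In the situation of Theorem 0.1, $\phi(N^i)\subset pN^i$ for all $i$.

\bigskip
\noindent{\bf Proof.} Let $x\in H^i$ represent an element of $N^i$, so that $\nu x$ is torsion. By (B), the map $\rho$ factors through the $G$-equivariant map
$$\pi:H^i\cong H^i(X,\Omega^\bullet_{X/W})\longrightarrow H^i(X,\cO_X).$$
The target has trivial $G$-action and no torsion. Hence $\#G\cdot\pi(x)=\pi(\nu x)=0$, and so $\pi(x)=0$. Thus $\rho(x)=0$, and Lemma 1.1 gives $\phi(x)=py$ for some $y\in H^i$. Since $p\,\nu y=\phi(\nu x)$ is torsion, so is $\nu y$. Therefore $y$ represents an element of $N^i$, as required.

\bigskip
We can now prove Theorem 0.1. Applying Lemma 1.3 a total of $ak$ times gives
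$$F^k(N^i)=\phi^{ak}(N^i)\subset q^kN^i,$$
so $\Tr(F^k,N^i)\in q^kW$. By Lemma 1.2, the integer $\#X_0(\Fqk)-\#(X_0/G)(\Fqk)$ lies in ${\bf Z}\cap q^kW=q^k{\bf Z}$. Theorem 0.1 is proved.

\bigskip
We turn to Theorem 0.3. For $i>0$ the target of $\rho$ vanishes, so Lemma 1.1 gives $\phi(L^i)\subset pL^i$. It follows that $\phi(N^i)\subset N^i\cap pL^i=pN^i$. The traces of $F^k$ on $L^i$ and on $N^i$ therefore lie in $q^kW$ for $i>0$. Since $X_0$ is geometrically connected, $L^0=W$ with $F$ and $G$ acting trivially, and $N^0=0$. Now (C) gives $\#X_0(\Fqk)\equiv1\pmod{q^k}$, and Lemma 1.2 gives the congruence for the quotient. Theorem 0.3 is proved.

\bigskip
\noindent{\bf Remark 1.4.} The iteration above is possible because $N^i$ is stable under $\phi$. The first step ${\rm Fil}^1H^i$ of the Hodge filtration satisfies $\phi({\rm Fil}^1H^i)\subset pH^i$, but it need not be stable. In fact the inclusion $F^k({\rm Fil}^1H^i)\subset q^kH^i$, used to prove Lemma 1.2 in the arXiv version of [FW], can fail. Take $q=3$ and the elliptic curve $y^2=x^3-x$ over ${\bf Z}_3$. Its reduction has four rational points, so $F$ has trace $0$ and determinant $3$ on $H^1$, and $F^2=-3$. As ${\rm Fil}^1H^1$ is a nonzero direct summand of $H^1$, its image under $F^2$ is not contained in $9H^1$.

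The statement of that lemma, that $gF^k$ and $F^k$ have congruent traces modulo $q^k$ in each degree, is nevertheless correct. Indeed $g^*-1$ maps $L^i$ into $N^i$, so Lemma 1.3 shows that $F^k(g^*-1)$ maps $L^i$ into $q^kL^i$.

\bigskip
\bigskip
\noindent{\bf References.}

\bigskip
\noindent[B] P. Berthelot, {\it Cohomologie Cristalline des Sch\'emas de Caract\'eristique $p>0$}, Lecture Notes in Mathematics 407, Springer-Verlag, 1974.

\bigskip
\noindent[BBE] P. Berthelot, S. Bloch and H. Esnault, {\it On Witt Vector Cohomology for Singular Varieties}, Compositio Math. 143 (2007), 363--392; arXiv:math/0510349.

\bigskip
\noindent[BO] P. Berthelot and A. Ogus, {\it Notes on Crystalline Cohomology}, Princeton University Press, 1978.

\bigskip
\noindent[FW] L. Fu and D. Wan, {\it Mirror Congruence for Rational Points on Calabi-Yau Varieties}, Asian J. Math. 10 (2006), 1--10. Our references are to arXiv:math/0503703.

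\bigskip
\noindent[Ka] N. Katz, {\it Crystalline Cohomology, Dieudonn\'e Modules, and Jacobi Sums}, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Tata Institute of Fundamental Research, 1981, 165--246.

\bigskip
\noindent[Kl] S. Kleiman, {\it Algebraic Cycles and the Weil Conjectures}, in Dix Expos\'es sur la Cohomologie des Sch\'emas, North-Holland, 1968, 359--386.

\bigskip
\noindent[M] B. Mazur, {\it Frobenius and the Hodge Filtration (estimates)}, Ann. of Math. 98 (1973), 58--95.

\bigskip
\noindent[SGA 1] A. Grothendieck, {\it Rev\^etements \'Etales et Groupe Fondamental}, Lecture Notes in Mathematics 224, Springer-Verlag, 1971.

\bigskip
\noindent[W] D. Wan, {\it Mirror Symmetry for Zeta Functions}, arXiv:math/0411464.

\end{document}
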